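\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\de}{\mathrm d}
\newcommand{\grad}{\operatorname{grad}}

\title[Connection by geodesics in a conformal class]{Every Lorentzian manifold\\ of dimension at least three is conformal\\ to a geodesically connected one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C50, 53C22, 53C18}
\keywords{Geodesic connectedness, conformal change, causal structure, Whitney topology, shadowing, Avez--Seifert theorem.}

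\begin{document}

\begin{abstract}
We prove that every connected Lorentzian manifold of dimension at least three is conformal to a geodesically connected one. No symmetry, completeness or causality condition is assumed. The conformal factor can be taken arbitrarily close to $1$, each homotopy class of paths between any two points contains infinitely many geodesics of the new metric, and these properties survive $C^1$--small perturbations. In dimension two there is an obstruction, which we determine for compact surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Deciding whether two points can be joined by a geodesic is one of the basic global problems of Lorentzian Geometry (see \cite{bee,o} and the surveys \cite{cs,s}). The Hopf--Rinow Theorem gives no guidance: de Sitter and anti--de Sitter spacetimes and many plane waves \cite{pe} are complete but not geodesically connected, and there are compact counterexamples as well \cite{sm,s}.

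The main positive results rest on Causality. The Avez--Seifert Theorem joins causally related points of a globally hyperbolic spacetime. Arbitrary pairs of points were treated by Candela, Flores and S\'anchez \cite{cfs} in the presence of a timelike Killing vector field, and by Bartolo, Candela and Flores \cite{bcf} in the presence of a lightlike one. Both theorems have recently been unified in \cite{bc}:

\begin{theorem}{\bf [Bartolo--Caponio]}\label{known}
Let $(M,g)$ be a globally hyperbolic spacetime with a complete causal Killing vector field $K$ and a complete smooth spacelike Cauchy hypersurface. Two points are joined by a geodesic if and only if they are joined by an $H^1$ curve $\gamma$ such that $g(\dot\gamma,K)$ is constant almost everywhere.
\end{theorem}

Without symmetries, geodesic connectedness has been obtained for globally hyperbolic splittings with a convexity property for large times \cite{bfm,am}, and under restrictions on the exponential map \cite{bp,cf}. All these classes of metrics are special, and they leave open how much of the property is really decided by the causal structure. Since the latter is a conformal invariant, the question is:

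\smallskip

{\em which manifolds, and which conformal classes on them, carry a geodesically connected Lorentzian metric?}

\smallskip

In the Riemannian case all of them do, because every metric is conformal to a complete one \cite{no}. In Lorentzian signature this argument fails twice. Completeness does not imply connectedness, and a conformal class may contain no complete metric, as lightlike completeness is conformally invariant on compact manifolds \cite{cs}. For globally hyperbolic spacetimes with a compact Cauchy hypersurface, the convexity required in \cite{bfm,am} can be produced by a factor which decays quickly in time. We know of no earlier result for general causal structures, or for general compact manifolds.

We show that, from dimension three on, there is no obstruction at all. Given an open cover $\U$ of $M$, let us say that a path {\em $\U$--follows} another one if they have the same endpoints and can be cut into the same number of consecutive (possibly constant) arcs, so that corresponding arcs lie in a common member of $\U$.

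\begin{theorem}\label{main}
Let $(M,g)$ be a connected Lorentzian manifold of dimension $n\ge3$ or, more generally, a connected semi--Riemannian manifold whose metric is positive definite on some tangent plane. Let $\varepsilon:M\to(0,\infty)$ be continuous and let $\U$ be an open cover of $M$. Then there exist a smooth function $\Omega$ with $1\le\Omega<1+\varepsilon$ and a neighborhood $\NN$ of $\Omega g$ in the Whitney $C^1$ topology such that, for every metric $g'\in\NN$:
\begin{itemize}
\item[{\sl (i)}] $(M,g')$ is geodesically connected; in fact, for all $p,q\in M$, each homotopy class of paths from $p$ to $q$ contains infinitely many spacelike geodesics;
\item[{\sl (ii)}] every continuous path $[0,1]\to M$ is $\U$--followed by a spacelike geodesic.
\end{itemize}
Moreover, $\Omega$ can be taken equal to $1$ outside a locally finite union of disjoint balls of arbitrarily small total volume.
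\end{theorem}

Thus the geodesically connected Lorentzian metrics on a connected manifold of dimension at least three contain a $C^1$--open and $C^0$--dense set. The theorem applies to all the counterexamples of dimension $n\ge 3$ mentioned above, and the change of metric leaves their causal relations and their lightlike pregeodesics untouched. The statement is false in dimension two, and $C^0$--density cannot be improved to $C^1$--density in general (Section \ref{s7}). We make no claim about the completeness of $\Omega g$.

The same method gives a result which is valid in every dimension and also produces timelike geodesics.

\begin{theorem}\label{pairs}
Let $(M,g)$ be a Lorentzian manifold and $Q\subset M\times M$ a compact set such that the two points of each pair in $Q$ are joined by a timelike or a spacelike curve. For every $\varepsilon>0$ there is a smooth function $\Omega$, with $1\le\Omega<1+\varepsilon$ and $\Omega=1$ outside a compact set, such that each pair in $Q$ is joined by a geodesic of $\Omega g$, and of every metric in a $C^1$--neighborhood of $\Omega g$. If $M$ is time--oriented and all the curves are future--directed timelike, then so are the geodesics.
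\end{theorem}

From it we obtain the exact obstruction for compact surfaces. Together with Theorem \ref{main}, this answers the question above for all compact manifolds.

The proof does not use the action functional. The factor $\Omega$ is a sum of tiny bumps, which act as weak lenses: a geodesic can be given any sufficiently small deflection by choosing where it crosses one of them. We place the lenses at the vertices of a locally finite network of broken geodesics with small angles, and show that each route in the network is shadowed by a true geodesic. Shadowing of broken trajectories in a singular limit is a known idea in dynamics; see the anti--integrable limit of Aubry and Abramovici \cite{aa} and the collision chains of Bolotin and MacKay \cite{bm}. Our use of Brouwer's Theorem is a variant of the method of windows, or covering relations \cite{e,zg}. The point specific to our problem is that one smooth metric has to serve {\em all} pairs of points, including those which lie inside a lens or behind one, and has to do so stably.

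Section \ref{s2} fixes the notation. The lenses are studied in Section \ref{s3} and the broken geodesics in Section \ref{s4}. Section \ref{s5} contains the shadowing result (Proposition \ref{shadow}), from which Theorems \ref{main} and \ref{pairs} are deduced in Section \ref{s6}. Examples showing the accuracy of the statements are given in Section \ref{s7}, and applications in Section \ref{s8}.

\section{Notation and background tools}\label{s2}

Throughout, $(M,g)$ is a smooth connected semi--Riemannian manifold without boundary, of dimension $n\ge2$. A vector $v$ is {\em spacelike} if $g(v,v)>0$ and {\em timelike} if $g(v,v)<0$. A $C^1$ curve is spacelike or timelike if all its velocities are.

We fix a $g$--orthogonal splitting $TM=E_+\oplus E_-$, with $g$ positive definite on $E_+$ and negative definite on $E_-$. It defines the Riemannian metric $k=g|_{E_+}-g|_{E_-}$. A {\em direction} is a ray in a tangent space, and is represented by its $k$--unit vector. The geodesics of any metric $g'$, parametrized by $k$--arc length, are the orbits of a smooth vector field on the bundle of directions. This vector field depends continuously on the $1$--jet of $g'$. So Gronwall's Lemma gives:

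\begin{remark}\label{stab}{\em
Consider a compact family of geodesic arcs of a metric $g_1$, contained in a relatively compact open set $O$. If $g'$ is $C^1$--close enough to $g_1$ on $\overline O$, then the $g'$--geodesic arcs with the same initial directions and the same $k$--lengths exist. Together with their directions, they are uniformly as close as we wish to the original ones. A family of such closeness requirements, imposed on a locally finite family of sets $O$, is fulfilled on a neighborhood of $g_1$ in the Whitney $C^1$ topology.}
\end{remark}

For each $z\in M$ we fix a basis of $T_zM$ which is orthonormal for both $g$ and $k$, and the corresponding $g$--normal coordinates $y$ centered at $z$. At $y=0$, the metric $k$ is the Euclidean product $u\cdot v$, and $g$ is
\[
\eta(u,v)=Ju\cdot v,\qquad J=\operatorname{diag}(\pm1,\dots,\pm1).
\]
We write $B(z,\delta)=\{|y|\le\delta\}$. When working in this chart, we represent directions by Euclidean unit vectors; at $z$ the two conventions agree. For a unit vector $v$, we denote by $P_v$ the Euclidean orthogonal projection onto $v^\perp=\{b: b\cdot v=0\}$.

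Let $\Gamma$ denote the Christoffel symbols of $g$ in a chart. By the formula for a conformal change of the connection, the direction $v$ of a geodesic of $\Omega g$ satisfies
\begin{equation}\label{turn}
\frac{\de v}{\de\sigma}=-P_v\Gamma(v,v)+\frac{g(v,v)}{2\Omega}\,P_v\grad_g\Omega,
\end{equation}
where $\sigma$ is the Euclidean arc length.

\section{Weak lenses}\label{s3}

Fix a smooth non--increasing function $\phi$ on $[0,\infty)$ with $\phi(0)=1$ and $\phi=0$ on $[1/2,\infty)$, and put $V(y)=\phi(|y|^2)$. The model lens of strength $\lambda>0$ is the metric
\[
\eta_\lambda=(1+2\lambda V)\,\eta\qquad\text{on }\R^n.
\]
Given unit vectors $u,v$ and $b\in u^\perp$, consider the $\eta_\lambda$--geodesic which starts at $b-2u$ with direction $v$. Let $\Theta_u(v,b)$ be its direction after Euclidean length $4$. The next lemma expresses, in a form suited to Brouwer's Theorem, that the impact parameter $b$ controls the outgoing direction.

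\begin{lemma}\label{lens}
Given $\kappa\in(0,1)$, there exist $\rho\in(0,1/2)$ and $\lambda_0,\theta_0>0$, with
\begin{equation}\label{small}
8\lambda_0\max|\nabla V|\le\frac1{200},\qquad \theta_0\lambda_0\le\min\Big\{\frac\kappa4,\frac1{200}\Big\},
\end{equation}
such that the following holds. Let $0<\lambda\le\lambda_0$, $\theta=\theta_0\lambda$, and let $u$ be a unit vector with $|\eta(u,u)|\ge\kappa$. Then there is a linear map $L:\R^n\to u^\perp$ with kernel $\R u$ such that
\[
\big|\,b-L\big(\Theta_u(v,b)-w\big)\big|\le\rho/2
\]
for all $b\in u^\perp$ with $|b|\le\rho$, all unit vectors $v$ with $|v-u|\le\theta$, and all $w\in\R^n$ with $|w-u|\le4\theta$.
\end{lemma}

\begin{proof}
The constants in the symbols $O(\cdot)$ below depend only on $\kappa$ and $V$. For $\eta_\lambda$, equation \eqref{turn} reads
\[
\frac{\de v}{\de\sigma}=\lambda\,\frac{\eta(v,v)}{1+2\lambda V}\,P_vJ\nabla V .
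\]
By smooth dependence on the parameters,
\[
\Theta_u(v,b)=v+\lambda\,\eta(u,u)\,P_uJ\int_{-2}^{2}\nabla V(b+su)\,\de s+O(\lambda|v-u|+\lambda^2).
\]
Since $b\cdot u=0$,
\[
\int_{-2}^{2}\nabla V(b+su)\,\de s=2b\int_\R\phi'(|b|^2+s^2)\,\de s=-\mu\,b+O(|b|^3),
\]
where $\mu=-2\int_\R\phi'(s^2)\,\de s>0$.

The map $A_u=-\mu\,\eta(u,u)P_uJ:u^\perp\to u^\perp$ is invertible. Indeed, if $P_uJb=0$ then $b=aJu$ for some $a\in\R$, and $0=b\cdot u=a\,\eta(u,u)$ forces $b=0$. By compactness, $A_u^{-1}$ is bounded uniformly in $u$. Set $L=\lambda^{-1}A_u^{-1}P_u$. As $|v-w|\le5\theta_0\lambda$, for $\theta_0,\lambda\le 1$ we get
\[
L\big(\Theta_u(v,b)-w\big)=b+O(\rho^3+\theta_0+\lambda).
\]
It remains to choose first $\rho$, and then $\theta_0$ and $\lambda_0$, small enough.
\end{proof}

From now on we fix $\kappa\in(0,1)$, the constants of Lemma \ref{lens}, and a continuous function $\lambda:M\to(0,\lambda_0]$, and we put
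\[
\theta(z)=\theta_0\lambda(z).
\]
The {\em lens} of radius $r$ at $z\in M$ is the conformal factor $1+2\lambda(z)V(y/r)$, written in the chart at $z$. It is equal to $1$ outside $B(z,r)$. However small $r$ is, a lens deflects every geodesic only slightly:

\begin{lemma}\label{weak}
For each $z\in M$ there exists $\delta_0(z)>0$ such that, if $0<r\le\delta\le\delta_0(z)$, then:
\begin{itemize}
\item[{\sl (i)}] on $B(z,2\delta)$, the Euclidean norm of a $k$--unit vector differs from $1$ by at most $1/100$;
\item[{\sl (ii)}] along a $g$--geodesic arc in $B(z,2\delta)$ of Euclidean length at most $2\delta$, the direction varies by at most $\theta(z)$;
\item[{\sl (iii)}] along such an arc for the metric $(1+2\lambda(z)V(y/r))\,g$, the direction varies by at most $1/100$.
\end{itemize}
\end{lemma}

\begin{proof}
Item {\sl (i)} is clear. If $\delta$ is small, the first term in \eqref{turn} contributes at most $\theta(z)\le1/200$ along the arc, which gives {\sl (ii)}. The second term vanishes outside $B(z,r)$, and there it is bounded by $2\lambda(z)\max|\nabla V|/r$. As long as the direction stays within $1/2$ of its initial value, the arc spends a length at most $4r$ in $B(z,r)$. So the second term contributes at most $1/200$ by \eqref{small}, and {\sl (iii)} follows.
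\end{proof}

We will use {\sl (i)} and {\sl (iii)} together as follows: if such an arc starts with direction $v$ and is parametrized by $k$--arc length, its coordinate velocity stays within $3/100$ of $v$.

\section{Chains of geodesic segments}\label{s4}

\begin{definition}{\rm
A {\em segment} is a non--constant oriented $g$--geodesic arc $e$, contained in a convex normal neighborhood, whose $k$--unit tangent vector $u$ satisfies $|g(u,u)|>\kappa$ everywhere. We denote by $z_e^-,z_e^+$ its initial and final points, and by $u_e^-,u_e^+$ its directions at these points.

A {\em chain} is a finite sequence of segments $(e_0,\dots,e_m)$ such that, for $0\le i<m$,
\[
z^+_{e_i}=z^-_{e_{i+1}}=:z_i\qquad\text{and}\qquad |u^-_{e_{i+1}}-u^+_{e_i}|<\theta(z_i).
\]
The points $z_i$ are the {\em joints} of the chain.}
\end{definition}

Segments are embedded. Their endpoints can be moved slightly, and the segment then varies continuously in the $C^1$ sense. Consequently, a chain remains a chain if its endpoints are slightly moved and its joints are kept fixed. It also remains a chain if its segments are subdivided. By \eqref{small}, all the segments of a chain have the same causal character.

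The following lemma is the only place where the dimension matters.

\begin{lemma}\label{chains}
Assume that $E_+$ has rank at least $2$. Let $O\subset M$ be open and connected, and let $u,u'$ be directions at points $p,q\in O$, with $g(u,u)>\kappa$ and $g(u',u')>\kappa$. Then there is a chain in $O$ from $p$ to $q$, made of at least two spacelike segments, whose initial direction is $u$ and whose final direction differs from $u'$ by less than $\theta(q)$.
\end{lemma}

\begin{proof}
Call two points of $O$ equivalent if they are joined by a finite sequence of consecutive spacelike segments in $O$, with no condition on the angles. This is an equivalence relation, because segments can be reversed. Its classes are open: if a segment joins $x$ to $x_1$, then all points near $x$ are joined to $x_1$ by a segment too. So there is only one class. Adding a short segment at each end, we obtain such a sequence from $p$ to $q$ with initial direction $u$ and final direction $u'$.

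We now round its corners, one at a time, from the first to the last. Let $z$ be a corner, with incoming direction $v$ and outgoing direction $v'$. The set of directions $w$ at $z$ with $g(w,w)>\kappa$ is the product of the unit sphere of $(E_+)_z$ and a ball, so it is connected. Hence it contains directions $v=v_0,v_1,\dots,v_N=v'$ with $|v_{i+1}-v_i|<\theta(z)$. Starting at $z$, follow consecutive geodesic arcs of length $s$ whose initial directions, in the chart at $z$, are $v_1,\dots,v_{N-1}$. Then replace the segment which left $z$ by the segment from the point just reached to its old final point.

As $s\to0$, the new joints tend to $z$ and the changes of direction at them tend to $|v_{i+1}-v_i|$. So they satisfy the chain condition for small $s$. The previous joints are not affected, and the final direction of the modified segment changes as little as we wish.
\end{proof}

\section{Connecting geodesics along chains}\label{s5}

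Let $Z\subset M$ be a closed discrete set. Given radii $r_z>0$, $z\in Z$, such that the balls $B(z,r_z)$ are disjoint and form a locally finite family, we define
\begin{equation}\label{omega}
\Omega=1+2\lambda(z)V(y/r_z)\ \text{ on each } B(z,r_z),\qquad \Omega=1\ \text{ elsewhere}.
\end{equation}
A segment is {\em free} if it meets $Z$ at most at its endpoints. Every chain with joints in $Z$ can be subdivided into a chain of free segments with joints in $Z$.

Let $e$ be a free segment, and let a relatively compact open set $O_e\supset e$ be given. For small $\delta>0$ consider the closed balls
\[
N_e=\{|y-\delta u_e^-|\le\delta/2\}\ \text{ in the chart at }z_e^-,\qquad T_e=B(z_e^+,\delta).
\]
For $(x,x')\in N_e\times T_e$, let $\gamma_{x,x'}$ be the segment from $x$ to $x'$ close to $e$. Denote its $k$--length by $\ell_e(x,x')$ and its initial direction by $w_e(x,x')$. These segments converge to $e$ in the $C^1$ sense as $\delta\to0$. So we can fix $\delta=\delta_e$ so small that:
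\begin{itemize}
\item[(S1)] $\delta_e\le\delta_0(z_e^\pm)$, and the two balls $B(z_e^\pm,2\delta_e)$ are disjoint, lie in $O_e$, and contain no point of $Z$ other than, possibly, their centers;
\item[(S2)] each $\gamma_{x,x'}$ lies in $O_e$ and misses $Z\setminus\{z_e^+\}$, and $|w_e(x,x')-u_e^-|\le\theta(z_e^-)$;
\item[(S3)] from its first point in $T_e$ onwards, $\gamma_{x,x'}$ stays in $B(z_e^+,2\delta_e)$ and its direction differs from $u_e^+$ by at most $\theta(z_e^+)$.
\end{itemize}
In (S2), the point $z_e^-$ is missed because $y\cdot u_e^-$ is at least $\delta/2$ at $x$ and increases along the first part of $\gamma_{x,x'}$.

Let $U_e^\pm$ be the interior of $B(z_e^\pm,\delta_e/10)$. It is essential that these neighborhoods are chosen before the radii $r_z$.

\begin{proposition}\label{shadow}
Let $\E$ be a family of free segments such that $(O_e)_{e\in\E}$ is locally finite. There exist numbers $\bar r_z>0$, $z\in Z$, with the following property. If $0<r_z\le\bar r_z$ for all $z$, then $g_1=\Omega g$ has a Whitney $C^1$--neighborhood $\NN$ such that, for
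\begin{itemize}
\item every metric $g'\in\NN$,
\item every chain $(e_0,\dots,e_m)$ of members of $\E$ with joints in $Z$, and
\item all points $p\in U^-_{e_0}$ and $q\in U^+_{e_m}$,
\end{itemize}
there is a $g'$--geodesic from $p$ to $q$ which is a concatenation of arcs contained in $O_{e_0},\dots,O_{e_m}$, respectively. Its $k$--length is at least $\delta_{e_0}+\dots+\delta_{e_m}$, and it has the causal character (and time orientation, if any) of $e_0$.
\end{proposition}

\begin{proof}
We take the radii so small that \eqref{omega} makes sense and that, for each $e\in\E$:
\begin{itemize}
\item $r_z\le\delta_e/20$ if $z$ is an endpoint of $e$;
\item $B(z,r_z)$ misses all the segments $\gamma_{x,x'}$ associated with $e$ if $z\ne z_e^+$;
\item $B(z,r_z)$ misses both balls $B(z_e^\pm,2\delta_e)$ if $z$ is not an endpoint of $e$.
\end{itemize}
This is possible by (S1), (S2) and local finiteness. Finitely many further conditions on each $r_z$ will appear in Step 2. In Steps 1--3 all geodesics are those of $g_1$.

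\smallskip

\noindent{\em Step 1: departure.} Let $e\in\E$, and write $u=u_e^-$, $\delta=\delta_e$ and
\[
D_e^-=\{c\in u^\perp:|c|\le1/10\}.
\]
For $p\in B(z_e^-,\delta/10)$ and $c\in D_e^-$, follow the geodesic which starts at $p$ with direction $v=(u+c)/|u+c|$ for $k$--length $\delta$. Let $X_e(p,c)$ be its final point and $W_e(p,c)$ its final direction.

We have $|v-u-c|\le1/200$. By Lemma \ref{weak}, the arc stays in $B(z_e^-,2\delta)$, and
\[
|X_e-p-\delta v|\le3\delta/100,\qquad |W_e-v|\le1/100.
\]
Hence $|X_e-\delta u|<\delta/4$. If $|w-u|\le\theta(z_e^-)\le 1/200$, then the vector
\[
c-P_u(W_e-w)=P_u(u+c-v)+P_u(v-W_e)+P_u(w-u)
\]
has norm at most $1/50$. Therefore
\begin{equation}\label{dep}
X_e\in\operatorname{int}N_e,\qquad c-P_{u_e^-}(W_e-w)\in\operatorname{int}D_e^-\quad\text{if }|w-u_e^-|\le\theta(z_e^-).
\end{equation}

\noindent{\em Step 2: passage through a lens.} Let $(e,f)$ be a chain of members of $\E$ with joint $z\in Z$. Write $u=u_e^+$, $r=r_z$, $\theta=\theta(z)$ and
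\[
D_e^+=\{b\in u^\perp:|b|\le\rho\}.
\]
Let $L_e$ be the linear map given by Lemma \ref{lens} for $u$ and $\lambda(z)$. For $b\in D_e^+$, let $\xi_e(b)\in T_e$ be the point with coordinates $r(b-2u)$. For $(x,b)\in N_e\times D_e^+$, follow the geodesic which starts at $x$ with direction $w_e(x,\xi_e(b))$ for $k$--length $\ell_e(x,\xi_e(b))+\delta_f$. Let $X_{ef}(x,b)$ be its final point and $W_{ef}(x,b)$ its final direction.

By (S3), we have $y\cdot u\le-2r$ on the part of $\gamma_{x,\xi_e(b)}$ which follows its first point in $T_e$. So this segment misses all the lenses. Our geodesic coincides with it, and reaches $\xi_e(b)$ with a direction $v$ such that $|v-u|\le\theta$.

The remaining arc has $k$--length $\delta_f$ and starts at Euclidean distance at most $3r\le3\delta_f/20$ from $z$. So it stays in $B(z,2\delta_f)$, and Lemma \ref{weak} applies to it. As $|v-u_f^-|\le2\theta\le1/100$, we get
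\[
|X_{ef}-\delta_fu_f^-|\le\Big(\frac3{20}+\frac3{100}+\frac1{100}\Big)\delta_f<\frac{\delta_f}4 .
\]

In the coordinates $y/r$, the metric $r^{-2}g_1$ converges to $\eta_{\lambda(z)}$ as $r\to0$, in $C^1$ on compact sets. Hence, if $r_z$ is small enough, the direction of the remaining arc after Euclidean length $4r$ is within $\theta$ of $\Theta_u(v,b)$, uniformly in $v$ and $b$. From that point on, $y\cdot u>r$. So the rest of the arc is a $g$--geodesic, and its direction varies by at most $\theta$. Thus
\[
W_{ef}=\Theta_u(v,b)+h,\qquad |h|\le2\theta.
\]
If $|w-u_f^-|\le\theta$, then $|(w-h)-u|\le4\theta$. Lemma \ref{lens}, applied to $w-h$, now gives
\begin{equation}\label{pas}
X_{ef}\in\operatorname{int}N_f,\qquad b-L_e(W_{ef}-w)\in\operatorname{int}D_e^+\quad\text{if }|w-u_f^-|\le\theta(z).
\end{equation}

\noindent{\em Step 3: arrival.} Let $e\in\E$, $\delta=\delta_e$ and $(x,x')\in N_e\times T_e$. Follow the geodesic which starts at $x$ with direction $w_e(x,x')$ for $k$--length $\ell_e(x,x')$, and let $Y_e(x,x')$ be its final point.

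If $\gamma_{x,x'}$ meets no lens, then $Y_e=x'$. Otherwise $z_e^+\in Z$, and the two curves coincide until they first meet $B(z_e^+,r_{z_e^+})$. By (S3), what is left of $\gamma_{x,x'}$ has $k$--length at most $11\delta/10$. From there on both curves stay in $B(z_e^+,2\delta)$, and by Lemma \ref{weak} their velocities differ by at most $6/100$. In either case $|Y_e-x'|<\delta/10$. So, in the chart at $z_e^+$,
\begin{equation}\label{arr}
x'-Y_e(x,x')+q\in\operatorname{int}T_e\qquad\text{for all }q\in B(z_e^+,\delta/10).
\end{equation}

\noindent{\em Step 4: stability.} For another metric $g'$, define $X_e$, $W_e$, $X_{ef}$, $W_{ef}$, $Y_e$ with the same initial directions and the same $k$--lengths, but following $g'$--geodesics. Conditions \eqref{dep}--\eqref{arr} are strict and concern compact families of arcs in $O_e$ or in $O_e\cup O_f$. Each $e$ belongs to finitely many pairs $(e,f)$. By Remark \ref{stab}, there is a Whitney $C^1$--neighborhood $\NN$ of $g_1$ such that, for $g'\in\NN$, all these maps are defined and continuous and satisfy \eqref{dep}--\eqref{arr}.

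We may also require the following properties, which hold for $g_1$, to hold on $\NN$:
\begin{itemize}
\item $|W_e-u_e^-|<1/2$ and $|W_{ef}-u_e^+|<1/2$;
\item the arcs of Steps 1 and 3 lie in $O_e$;
\item the arc of Step 2 lies in $O_e$ up to length $\ell_e(x,\xi_e(b))$, and in $O_f$ afterwards;
\item the directions $w_e(x,x')$ have the causal character and time orientation of $e$.
\end{itemize}

\smallskip

\noindent{\em Step 5: the fixed point.} Fix $g'$, the chain and the points $p,q$ as in the statement. Consider the compact convex set
\[
\mathcal B=D^-_{e_0}\times\prod_{i=0}^{m}N_{e_i}\times\prod_{i=0}^{m-1}D^+_{e_i}\times T_{e_m},
\]
whose points we denote by $(c,(x_i),(b_i),x')$. To each of them we associate
\begin{gather*}
w_i=w_{e_i}(x_i,\xi_{e_i}(b_i))\quad(i<m),\qquad w_m=w_{e_m}(x_m,x'),\\
(X_0,W_0)=(X_{e_0},W_{e_0})(p,c),\\
(X_{i+1},W_{i+1})=(X_{e_ie_{i+1}},W_{e_ie_{i+1}})(x_i,b_i)\quad(i<m).
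\end{gather*}
Define a continuous map on $\mathcal B$ by
\begin{align*}
c&\longmapsto c-P_{u_{e_0}^-}(W_0-w_0), & x_i&\longmapsto X_i,\\
b_i&\longmapsto b_i-L_{e_i}(W_{i+1}-w_{i+1}), & x'&\longmapsto x'-Y_{e_m}(x_m,x')+q .
\end{align*}
By (S2) and \eqref{dep}--\eqref{arr}, it takes $\mathcal B$ into itself. So it has a fixed point, by Brouwer's Theorem.

At the fixed point, $X_i=x_i$ for all $i$ and $Y_{e_m}(x_m,x')=q$. Moreover, $W_i-w_i$ is a multiple of a unit vector $u$, which is $u^-_{e_0}$ for $i=0$ and $u^+_{e_{i-1}}$ for $i>0$. Both $W_i$ and $w_i$ are unit vectors in the open hemisphere centered at $u$, so $W_i=w_i$.

Hence each of the $g'$--geodesic arcs of Steps 1--3 starts at the point where the preceding one ends, and with the same direction. Their concatenation is, up to reparametrization, a $g'$--geodesic from $p$ to $q$. It has the stated properties by Step 4.
\end{proof}

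\section{Proof of Theorems \ref{main} and \ref{pairs}}\label{s6}

In both proofs the points of $Z$ are chosen first, with no attempt to keep them out of each other's way. If a segment runs into a point of $Z$, that point simply becomes one more joint.

\begin{proof}[Proof of Theorem \ref{main}]
Refining $\U$, we may assume that its members are strongly convex balls of $k$. Then they are contractible and their intersections are connected, so a path which $\U$--follows another one is homotopic to it with fixed endpoints. We take $\kappa=1/2$ and $\lambda=\min\{\lambda_0,\varepsilon/4\}$.

By paracompactness, there is a locally finite cover of $M$ by connected relatively compact open sets $O_j$ such that $O_i\cup O_j$ lies in a member of $\U$ whenever $O_i\cap O_j\neq\emptyset$. Choose compact sets $K_j\subset O_j$ whose interiors cover $M$. For each $j$ choose a point $h_j\in O_j$ and a direction $u_j$ at $h_j$ with $g(u_j,u_j)>\kappa$.

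Let us say that a chain {\em leaves the hub} $j$ if it starts at $h_j$ with direction $u_j$. We say that it {\em enters the hub} $j$ if it ends at $h_j$ with a direction which differs from $u_j$ by less than $\theta(h_j)$. A chain which enters a hub, followed by a chain which leaves it, is again a chain. Lemma \ref{chains} provides the following chains of spacelike segments:
\begin{itemize}
\item whenever $O_i\cap O_j\ne\emptyset$ (including $i=j$), a chain $C_{ij}$ in $O_i\cup O_j$ which leaves the hub $i$ and enters the hub $j$;
\item for each $p\in K_j$, a chain $C^-_{j,p}$ in $O_j$ which starts at $p$ and enters the hub $j$, and a chain $C^+_{j,p}$ in $O_j$ which leaves the hub $j$ and ends at $p$.
\end{itemize}
The joints of $C^\pm_{j,p}$ also serve for all points close to $p$. As $K_j$ is compact, we can arrange that, for each $j$, the joints of all the chains $C^\pm_{j,p}$, $p\in K_j$, lie in a finite set.

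Let $Z$ consist of the points $h_j$ and of the joints of all these chains. It is closed and discrete. Subdivide all the chains into free segments. To each segment $e$ of $C^\pm_{j,p}$ assign $O_e=O_j$, and to each segment of $C_{ij}$ assign $O_e=O_i\cup O_j$. (Segments of different chains are regarded as different.)

For $p\in K_j$, let $U_{j,p}=U_e^-\cap U_f^+$, where $e$ is the first segment of $C^-_{j,p}$ and $f$ is the last segment of $C^+_{j,p}$. This is a neighborhood of $p$. So there is a finite set $F_j\subset K_j$ such that the sets $U_{j,p}$, $p\in F_j$, cover $K_j$. Let $\E$ be the family of the segments of the chains $C_{ij}$ and of the chains $C^\pm_{j,p}$ with $p\in F_j$. Then $(O_e)_{e\in\E}$ is locally finite, and Proposition \ref{shadow} applies.

We take the radii so small that, in addition, $\varepsilon>\varepsilon(z)/2$ on $B(z,r_z)$ and the total volume of these balls is as small as required. Then $1\le\Omega<1+\varepsilon$. Let $\NN$ be the neighborhood given by the proposition, and let $g'\in\NN$.

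Let $\alpha$ be a continuous path from $p$ to $q$. Cut it into consecutive arcs $\alpha_0,\dots,\alpha_l$ with $\alpha_i\subset K_{j_i}$. Choose $p_0\in F_{j_0}$ and $q_0\in F_{j_l}$ with $p\in U_{j_0,p_0}$ and $q\in U_{j_l,q_0}$. The concatenation
\[
C^-_{j_0,p_0},\ C_{j_0j_1},\ \dots,\ C_{j_{l-1}j_l},\ C^+_{j_l,q_0}
\]
is a chain of members of $\E$ with joints in $Z$. So there is a spacelike $g'$--geodesic from $p$ to $q$ made of consecutive arcs contained in
\[
O_{j_0},\ O_{j_0}\cup O_{j_1},\ \dots,\ O_{j_{l-1}}\cup O_{j_l},\ O_{j_l}.
\]
These sets contain, respectively, the constant arc at $p$ and the arcs $\alpha_0,\dots,\alpha_l$. Hence the geodesic $\U$--follows $\alpha$, which proves {\sl (ii)}.

Finally, insert $N$ copies of $C_{j_0j_0}$ after $C^-_{j_0,p_0}$. The resulting geodesics still $\U$--follow $\alpha$, so they are homotopic to it, and their $k$--lengths tend to infinity with $N$. This proves {\sl (i)}.
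\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
A timelike or spacelike curve from $p$ to $q$ can be deformed, by a $C^1$--small amount, into a curve joining any pair close to $(p,q)$. As $Q$ is compact, there is $\kappa\in(0,1)$ such that each pair in $Q$ is joined by a curve whose directions satisfy $|g(u,u)|>\kappa$. In the last case of the statement, these curves are future--directed timelike. Fix this $\kappa$ and take $\lambda=\min\{\lambda_0,\varepsilon/4\}$.

A fine enough geodesic polygon inscribed in such a curve is a chain with the same causal character and time orientation. Its joints also serve for all nearby pairs. By compactness, there is a finite set $Z$ such that each pair in $Q$ is joined by a chain with joints in $Z$.

Subdivide these chains into free segments, and choose the sets $O_e$ arbitrarily. The products $U^-_{e_0}\times U^+_{e_m}$, where $e_0$ and $e_m$ are the first and last segments of one of these chains, cover $Q$. Extract a finite subcover, let $\E$ consist of the segments of the corresponding chains, and apply Proposition \ref{shadow}.
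\end{proof}

\section{Accuracy of the statement of Theorem \ref{main}}\label{s7}

\noindent (a) {\em The theorem fails in dimension two.}

\smallskip

\noindent The obstruction is the rotation of the light cones used by Smith \cite{sm}. On $\R^2/(2\pi\Z)^2$ consider $g=2\omega_1\omega_2$, where
\[
\omega_1=\cos4x\,\de x+\sin4x\,\de y,\qquad \omega_2=-\sin4x\,\de x+\cos4x\,\de y .
\]
Along a geodesic $\gamma$ of any metric conformal to $g$, the function $\omega_1(\dot\gamma)$ vanishes either nowhere or identically. The circles $x=j\pi/4$, $j\in\Z$, are leaves of $\ker\omega_1$, and on them $\omega_1=(-1)^j\de x$. So $\gamma$ cannot cross two consecutive circles in the same sense. Hence no geodesic joins a point with $x=\pi/8$ to a point with $x=9\pi/8$.

\bigskip

\noindent (b) {\em In general, the change of metric cannot be $C^1$--small.}

\smallskip

\noindent Let $M$ be the complement of the closed Euclidean unit ball in Minkowski space $\R^n$. The metrics on $M$ whose Christoffel symbols satisfy
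\[
|\Gamma(v,v)|<\frac{|v|^2}{100\,(1+|y|^2)}\qquad (v\neq 0)
\]
form a Whitney $C^1$--neighborhood of the flat metric. Consider a geodesic of such a metric, with initial direction $v$. As long as its direction stays within $1/10$ of $v$, we have $\de(y\cdot v)/\de\sigma\ge1/2$. By \eqref{turn}, its direction then varies by at most
\[
\frac2{100}\int_\R\frac{\de s}{1+s^2}<\frac1{10}.
\]
So the direction always stays within $1/10$ of $v$. A curve with this property which joins two opposite points of norm $2$ has length less than $5$, and its midpoint lies within distance $1/2$ of the origin. Therefore no metric in this neighborhood, conformal to the flat one or not, is geodesically connected.

\bigskip

\noindent (c) {\em The conformal factor has to be chosen, even among complete metrics with the causal structure of Minkowski space.}

\smallskip

\noindent Let $n\ge3$. Write Minkowski space as $\mathbb L^{n-1}\times\R$, with coordinates $(x,y)$ and metric $\eta=\langle\de x,\de x\rangle+\de y^2$. For $0<a<1$ put $\Omega=1-a\sin\langle x,x\rangle$. In the parameter $\tau$ defined by $\de s=\Omega\,\de\tau$, where $s$ is an affine parameter, the geodesics of $\Omega\eta$ satisfy
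\[
\ddot x=-ac\cos(\langle x,x\rangle)\,x,\qquad\ddot y=0,\qquad\langle\dot x,\dot x\rangle+\dot y^2=c\,\Omega,
\]
for some constant $c$. The force grows at most linearly and $\Omega\ge1-a$, so the metric is complete.

For a geodesic issuing from the origin, $x(\tau)$ is always a multiple of $\dot x(0)$. Suppose that it reaches $q=(x_1,\pi/\sqrt a)$, with $x_1\ne0$ lightlike. Then $\dot x(0)$ is lightlike. So $\langle x,x\rangle\equiv0$ and $c=\dot y^2>0$, and $x$ is a constant vector times $\sin(\sqrt a\,y)$. This vanishes at $y=\pi/\sqrt a$, a contradiction. Hence $\Omega\eta$ is not geodesically connected.

\section{Some applications}\label{s8}

\subsection{Existence of geodesically connected metrics.} A connected manifold admits a Lorentzian metric if and only if it is non--compact or has Euler characteristic zero \cite[Proposition 5.37]{o}. In dimension at least three, geodesic connectedness imposes no further restriction.

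\begin{corollary}
Let $M$ be a connected manifold of dimension at least three.
\begin{itemize}
\item[{\sl (i)}] The geodesically connected Lorentzian metrics on $M$ contain a set which is open in the Whitney $C^1$ topology, is dense in the Whitney $C^0$ topology, and meets every Lorentzian conformal class.
\item[{\sl (ii)}] Every real analytic Lorentzian metric on $M$ is conformal to a real analytic, geodesically connected one.
\item[{\sl (iii)}] If $M$ is compact, every Lorentzian metric with a timelike conformal Killing vector field is conformal to a complete and geodesically connected one.
\end{itemize}
\end{corollary}

\begin{proof}
Item {\sl (i)} restates Theorem \ref{main}. For {\sl (ii)}, real analytic functions are dense in the Whitney $C^1$ topology \cite[Chapter 2, \S5]{h}, so there is an analytic $\Omega'$ with $\Omega'g\in\NN$. For {\sl (iii)}, the hypothesis is conformally invariant, and it implies completeness by \cite{rs}.
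\end{proof}

\subsection{An Avez--Seifert result without global hyperbolicity.} Theorem \ref{pairs} applies to any compact subset of the chronological relation of any spacetime. Recall that a spacetime is {\em totally vicious} if every point lies in the chronological future of every point. Taking $Q=M\times M$, we obtain the non--trivial implication in the following statement.

\begin{corollary}
A compact spacetime is totally vicious if and only if it is conformal to a spacetime in which every point is joined to every point by a future--directed timelike geodesic.
\end{corollary}

\subsection{Compact surfaces.} In dimension two the obvious necessary condition turns out to be sufficient.

\begin{theorem}\label{surf}
A compact connected Lorentzian surface $(M,g)$ is conformal to a geodesically connected one if and only if any two distinct points are joined by a timelike curve, a spacelike curve or a lightlike geodesic.
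\end{theorem}

\begin{proof}
Every non--constant geodesic of a conformal metric is, up to reparametrization, a curve of one of these three types. So the condition is necessary.

For the converse, call {\em rectangle} an immersion $F$ of a product of two open intervals into $M$ whose coordinate lines are lightlike. Let $G\subset M\times M$ be the open set of pairs which lie in the image of a common rectangle. It contains the diagonal. It also contains every pair joined by a lightlike geodesic, because the two lightlike foliations form a product on a thin immersed neighborhood of a compact arc of a leaf.

For every $\Omega>0$, the metric $F^*(\Omega g)$ is a nowhere vanishing multiple of $\de u\,\de v$, where $(u,v)$ are the coordinates of the rectangle. Both this metric and its opposite are globally hyperbolic, and any two points of the rectangle are causally related for one of them. By the Avez--Seifert Theorem \cite[Theorem 3.18]{bee}, each pair in $G$ is therefore joined by a geodesic of $\Omega g$, whatever $\Omega$ is.

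The remaining pairs form a compact set $Q$. By hypothesis, each of them is joined by a timelike or a spacelike curve. It suffices to take the factor $\Omega$ given by Theorem \ref{pairs}.
\end{proof}

\begin{remark}{\em
Two questions remain open here. We do not know whether Theorem \ref{surf} holds for non--compact surfaces. Also, the manifold in Section \ref{s7} (b) is not compact, and we do not know whether geodesically connected Lorentzian metrics are $C^1$--dense on compact manifolds of dimension at least three.}
\end{remark}

\end{document}
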